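\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\bone{\mathbf{1}}
\def\be{\mathbf{e}}
\def\lmax{\lambda_{\max}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Kadison-Singer Problem for Partitions into Bases\\ and Applications to Packing Thin Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorem of Marcus, Spielman and Srivastava partitions any isotropic family of vectors of squared norm at most $\eps$ into $k$ parts of spectral norm $O(\eps+1/k)$. If the family is a union of $k$ disjoint bases, Anari and Oveis Gharan showed that it contains one basis obeying the same bound. These results leave open whether all $k$ parts of the partition can be bases.

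We show that they can. Suppose that the ground set of a homogeneous strongly Rayleigh distribution is a disjoint union of $k$ sets from its support. Suppose also that its elements carry positive semidefinite matrices of trace at most $\eps$ whose sum is at most the identity. We repartition the ground set into exactly $k$ sets from the support so that any $s$ consecutive ones receive their proportional share of the sum, up to an error of $O((\eps+1/k)\sqrt{s})$ in spectral norm. The bound depends on neither the dimension nor the rank, and for $\eps=1/k$ it is optimal for every $s\le k/2$.

As a consequence, any $k$ edge-disjoint spanning trees whose edges have effective resistance at most $\eps$ can be rearranged into $k$ edge-disjoint spanning trees that are all $O(\eps+1/k)$-spectrally thin. The main new tool is a spectral condition under which a partial partition extends to an exact partition into bases.
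\end{abstract}

\section{Introduction}
Marcus, Spielman and Srivastava \cite{MSS15} derived their solution of the Kadison-Singer problem from the following partition theorem.

\begin{theorem}\label{thm:mss}
Let $\{v_e\}_{e\in E}$ be finitely many vectors in $\C^n$ with $\sum_e v_ev_e^*=I$ and $\norm{v_e}^2\le\eps$ for all $e$. For every $k$ there is a partition $S_1,\dots,S_k$ of $E$ such that for all $j$,
$$\Big\lVert\sum_{e\in S_j}v_ev_e^*\Big\rVert\le\Big(\frac1{\sqrt k}+\sqrt\eps\Big)^2 .$$
\end{theorem}

The theorem says nothing about the linear or combinatorial structure of the parts. If the vectors represent the edges of a graph, for example, the parts may be disconnected. Anari and Oveis Gharan \cite{AO14} showed that if $E$ contains $k$ disjoint bases, then there is \emph{one} basis of spectral norm $O(\eps+1/k)$. We study the simultaneous version of this statement.

\begin{problem}\label{pr:main}
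In the setting of Theorem~\ref{thm:mss}, suppose that $E$ is a union of $k$ disjoint bases. Can $E$ be partitioned into exactly $k$ bases, each of spectral norm $O(\eps+1/k)$?
\end{problem}

The difficulty is that there are no spare elements. After one basis is removed, the remainder need not be a union of $k-1$ bases. Requiring this adds a second matroid constraint, and the common bases of two matroids do not in general support a real stable polynomial. Repeated halving runs into the same difficulty. For example, the halving step in the recent proof of the strong thin tree conjecture \cite{OAI26} retains $(1/2-o(1))k$ of $k$ disjoint spanning trees. Such a loss is harmless when one tree is wanted, but Problem~\ref{pr:main} allows no loss.

We answer Problem~\ref{pr:main} affirmatively, in a more general setting. For a probability distribution $\mu$ on the subsets of a finite set $E$, let
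$$g_\mu(z)=\sum_{S\subseteq E}\mu(S)\prod_{e\in S}z_e .$$
Following Borcea, Br\"and\'en and Liggett \cite{BBL09}, $\mu$ is \emph{strongly Rayleigh} if $g_\mu(z)\ne0$ whenever all the $z_e$ have positive imaginary part. It is \emph{homogeneous} if all sets in its support have the same size. In that case we call these sets the \emph{bases} of $\mu$.

The main example comes from vectors $\{u_e\}_{e\in E}$ that span $\C^d$. Give each $d$-element set $B$ probability proportional to $|\det(u_e)_{e\in B}|^2$. Then $g_\mu$ is a multiple of $\det(\sum_e z_eu_eu_e^*)$, so $\mu$ is strongly Rayleigh, and its bases are the bases in the sense of linear algebra. Spanning trees of a graph are a special case.

For matrices $\{A_e\}_{e\in E}$ and $S\subseteq E$, we write $A(S)=\sum_{e\in S}A_e$.

\begin{theorem}[Main]\label{thm:main}
There is a universal constant $C$ with the following property. Let $\mu$ be a homogeneous strongly Rayleigh distribution whose ground set $E$ is a union of $k$ disjoint bases. Let $\{A_e\}_{e\in E}$ be positive semidefinite matrices such that
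$$A(E)\preceq I\qquad\text{and}\qquad \Tr A_e\le\eps\ \text{ for all }e .$$
Then $E$ has a partition into bases $B_1,\dots,B_k$ such that for every set $J\subseteq[k]$ of consecutive integers,
\begin{equation}\label{eq:main}
\Big\lVert\sum_{j\in J}A(B_j)-\frac{|J|}{k}A(E)\Big\rVert\le C\Big(\eps+\frac1k\Big)\sqrt{|J|}.
\end{equation}
In particular, $\norm{A(B_j)}\le(C+1)(\eps+1/k)$ for every $j$.
\end{theorem}

The matrices may have any rank, and they need not be related to $\mu$. We obtain Theorem~\ref{thm:main} by iterating a splitting theorem in which no basis is lost.

\begin{theorem}\label{thm:split}
Under the hypotheses of Theorem~\ref{thm:main}, let $k=k_1+k_2$ with $k_1,k_2$ positive integers. There is a partition $E=E_1\cup E_2$ such that, for $i=1,2$, the set $E_i$ is a union of $k_i$ disjoint bases and
$$\Big\lVert A(E_i)-\frac{k_i}{k}A(E)\Big\rVert\le8\sqrt{\eps+\frac1k}.$$
\end{theorem}

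Exact partitions into bases have been studied for a few scalar constraints. Akrami, Liu, Raj and V\'egh \cite{ALRV25} showed that in any matroid one set, or two disjoint sets, can be shared almost evenly among the bases. Oki and Schwarcz \cite{OS25} treated one weight function in characteristic zero, and B\'erczi, Liu, Reis and Tarnawski \cite{BLRT26} did so for all matroids. H\"orsch \cite{Hor23} balanced the vertex degrees in a decomposition into spanning trees. For the constraints they cover, these results are more precise than ours. Theorem~\ref{thm:main} controls all directions of a space of arbitrary dimension at once. Already for diagonal matrices it handles any number of sets.

\begin{corollary}
Let $\mu$, $E$ and $k$ be as in Theorem~\ref{thm:main}. Let $X_1,\dots,X_h\subseteq E$, where each element lies in at most $t\ge1$ of these sets. Then $E$ has a partition into bases with $|B_j\cap X_\ell|=O(|X_\ell|/k+t)$ for all $j$ and $\ell$.
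\end{corollary}
\begin{proof}
Put $w_\ell=\max\{|X_\ell|,kt\}$. Let $A_e$ be the diagonal matrix whose $\ell$-th entry is $1/w_\ell$ if $e\in X_\ell$ and $0$ otherwise. Then $A(E)\preceq I$ and $\Tr A_e\le1/k$. Theorem~\ref{thm:main} gives $|B_j\cap X_\ell|/w_\ell=O(1/k)$.
\end{proof}

\subsection{The Thin Partition Problem}
Given vectors with $\sum_ev_ev_e^*\preceq I$, a basis $B$ is \emph{$\alpha$-thin} if $\lVert\sum_{e\in B}v_ev_e^*\rVert\le\alpha$. The next corollary answers Problem~\ref{pr:main}. Under the same hypotheses, \cite[Theorem 1.4]{AO14} gives a single thin basis.

\begin{corollary}\label{cor:thin}
Suppose that $\sum_ev_ev_e^*\preceq I$, that $\norm{v_e}^2\le\eps$ for all $e$, and that the vectors contain $k$ disjoint bases. Then they contain $k$ disjoint bases that are all $O(\eps+1/k)$-thin.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to the union of the given bases, with $u_e=v_e$ and $A_e=v_ev_e^*$.
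\end{proof}

Neither term can be dropped. If the vectors are isotropic and form exactly $k$ bases, then in any partition some basis has norm at least $1/k$. A basis containing $e$ has norm at least $\norm{v_e}^2$.

Casazza, Christensen, Lindner and Vershynin \cite{CCLV05} used the Rado-Horn theorem to split unit vectors with Bessel bound $k$ into $k$ linearly independent sets. We can keep this number of sets and make their Bessel bounds independent of $k$.

\begin{corollary}
Let $k$ be a positive integer. Any finite family of unit vectors with $\sum_eu_eu_e^*\preceq kI$ has a partition into $k$ linearly independent sets $S_j$ with $\sum_{e\in S_j}u_eu_e^*\preceq O(1)\cdot I$. In particular, a unit norm tight frame of $kd$ vectors in $\C^d$ is a union of $k$ bases with a universal Bessel bound.
\end{corollary}
\begin{proof}
Taking traces shows that every subfamily $X$ satisfies $|X|\le k\dim\operatorname{span}X$. By the matroid union theorem (Theorem~\ref{thm:union}), the family splits into $k$ independent sets. Complete each of them to a basis by adding new elements. Apply Theorem~\ref{thm:main} with $A_e=u_eu_e^*/k$ on the original elements and $A_e=0$ on the new ones. Then delete the new elements.
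\end{proof}

Because the partition is exact, we also recover the main theorem of \cite{AO14}, up to a constant factor, in a form that preserves all marginal probabilities.

\begin{corollary}\label{cor:marginals}
Let $\mu$ be a homogeneous strongly Rayleigh distribution with marginals $x_e$. Let the $A_e$ be positive semidefinite with $\sum_ex_eA_e\preceq I$ and $\Tr A_e\le\eps$. Then there is a distribution with the same marginals that is supported on bases $B$ of $\mu$ with $\norm{A(B)}=O(1+\eps)$.
\end{corollary}
\begin{proof}
Let $x'$ be the average of the indicator vectors of $k$ bases, not necessarily distinct, and suppose that $x'\le2x$. Replace each element $e$ by $kx'_e$ copies, and substitute the sum of their variables for $z_e$ in $g_\mu$. After normalization this gives a homogeneous strongly Rayleigh distribution whose ground set is a union of $k$ disjoint bases.

Assign the matrix $A_e/(2k)$ to every copy of $e$. Theorem~\ref{thm:main} writes $x'$ as the average of the indicator vectors of $k$ bases with $\norm{A(B)}\le(C+1)(\eps+2)$. The convex hull of all such indicator vectors is closed, and $x$ is a limit of points $x'$ as above.
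\end{proof}

\subsection{Packing Spectrally Thin Trees}
Let $G$ be a connected multigraph. For an edge $e=uv$, put $b_e=\bone_u-\bone_v$. For an edge set $T$, put $L_T=\sum_{e\in T}b_eb_e^*$, so that $L_G$ is the Laplacian. The effective resistance of $e$ is $b_e^*L_G^\dagger b_e$. A spanning tree $T$ is \emph{$\alpha$-spectrally thin} if $L_T\preceq\alpha L_G$. Such a tree contains at most an $\alpha$ fraction of the edges of every cut.

Harvey and Olver \cite{HO14} proved that a graph in which all edges have effective resistance at most $\eps$ has an $O(\eps)$-spectrally thin tree. In \cite{AO14} this hypothesis is needed only on a highly connected spanning subgraph. See Kathuria \cite{Kat26} for a recent treatment by different methods. We show that, under this type of hypothesis, thinness costs nothing in the size of a tree packing.

\begin{corollary}\label{cor:trees}
Let $F$ be a union of $k$ edge-disjoint spanning trees of $G$, and suppose that every edge of $F$ has effective resistance at most $\eps$ in $G$. Then $F$ has a partition into $k$ spanning trees that are all $O(\eps+1/k)$-spectrally thin.
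\end{corollary}
\begin{proof}
Take $u_e=b_e$ in the space $\bone^\perp$, so that the bases are the spanning trees contained in $F$. Take $A_e=L_G^{\dagger/2}b_eb_e^*L_G^{\dagger/2}$. Then $A(F)\preceq I$ and $\Tr A_e\le\eps$, so Theorem~\ref{thm:main} applies. Every $b_e$ lies in the range of $L_G$. Hence conjugating $A(T)\preceq\alpha I$ by $L_G^{1/2}$ gives $L_T\preceq\alpha L_G$.
\end{proof}

For example, let $G$ be edge-transitive with $n$ vertices and $m$ edges. Each edge has effective resistance $(n-1)/m$, and lies in a uniform spanning tree with this probability. So every partition of the vertices into $p$ parts is crossed by at least $(p-1)m/(n-1)$ edges. By the theorem of Nash-Williams and Tutte \cite{NW61,Tut61}, the maximum number of disjoint spanning trees is $k=\lfloor m/(n-1)\rfloor$. Corollary~\ref{cor:trees} gives a maximum packing in which every tree is $O(1/k)$-spectrally thin.

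Complete graphs show that the square root in \eqref{eq:main} is needed.

\begin{proposition}
Let $G=K_{2k}$, which is a union of $k$ disjoint spanning trees. Let $A_e=b_eb_e^*/(2k)$ on $\bone^\perp$, so that $A(E)=I$ and $\Tr A_e=1/k$. If $H$ is a union of $s\le k/2$ disjoint spanning trees, then
$$\Big\lVert A(H)-\frac skI\Big\rVert\ge\frac{\sqrt s}{2k}.$$
\end{proposition}
\begin{proof}
Put $n=2k$ and $m=s(n-1)$. The $n-1$ eigenvalues of $L_H$ on $\bone^\perp$ have mean $2s$. Since $H$ is simple,
$$\Tr L_H^2=\sum_v\deg_H(v)^2+2m\ge4m^2/n+2m .$$
The variance of these eigenvalues is therefore at least $2s-4s^2/n\ge s$.
\end{proof}

\subsection{Proof Overview}
The proof of Theorem~\ref{thm:split} has three steps. First, we reweight $\mu$ so that every element has marginal probability $1/k$. For vectors, this is the radial isotropic position of Barthe \cite{Bar98}: we may assume that $\sum_eu_eu_e^*=I$ and $\norm{u_e}^2=1/k$.

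Second, we prove an extension theorem, which is the new ingredient. For vectors in this position it reads as follows. If $F_1$ and $F_2$ are disjoint and
\begin{equation}\label{eq:overview}
\sum_{e\in F_i}u_eu_e^*\preceq\frac{k_i}{k}I\qquad(i=1,2),
\end{equation}
then the remaining elements can be distributed so that each $F_i$ grows into a union of exactly $k_i$ bases. Thus two upper bounds on eigenvalues imply all the rank inequalities of the matroid union theorem, with no error term.

Third, we use a Kadison-Singer type theorem to split $E$ into \emph{three} parts $F_0,F_1,F_2$. We make $F_1$ and $F_2$ slightly smaller than their targets, so that \eqref{eq:overview} holds in spite of the error in that theorem. We have no control over how the extension theorem distributes $F_0$. But $A(F_0)$ is small, so any distribution will do.

The idea of applying Kadison-Singer to the given vectors together with a radially isotropic representation is taken from \cite{OAI26}. There a trace computation turns a spectral lower bound into an approximate bound on the packing number. The extension theorem is an exact counterpart of that computation. To pass from Theorem~\ref{thm:split} to Theorem~\ref{thm:main} we halve repeatedly, as in \cite{HO14,NOU16}.

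\section{Preliminaries}
We write $[k]=\{1,\dots,k\}$. The indicator vector of $S\subseteq E$ is $\bone_S$, and $\bone=\bone_E$. For $x\in\R^E$ we put $x(S)=\sum_{e\in S}x_e$. Matrices are Hermitian and $\norm{\cdot}$ is the operator norm. We abbreviate $\partial/\partial z_e$ to $\partial_e$.

\subsection{Stable Polynomials and Matroids}
A polynomial is \emph{stable} if it has no zero with all coordinates in the open upper half-plane. Each of the following operations turns a stable polynomial into a stable polynomial or into zero: scaling variables by positive constants, replacing a variable by a sum of new variables, and setting a variable to zero. By Hurwitz's theorem, the same is true of limits of stable polynomials of bounded degree. We use two further facts.

\begin{theorem}[\cite{COSW04}]\label{thm:matroid}
The support of a homogeneous strongly Rayleigh distribution is the set of bases of a matroid.
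\end{theorem}

\begin{theorem}[\cite{Bra07}]\label{thm:rayleigh}
If $g$ is a stable multi-affine polynomial with real coefficients, then $g\cdot\partial_e\partial_fg\le\partial_eg\cdot\partial_fg$ at every real point, for all $e\ne f$.
\end{theorem}

The rank of a set $X$ in a matroid is the maximum of $|B\cap X|$ over the bases $B$. We need the following form of the matroid union theorem.

\begin{theorem}[\cite{EF65}]\label{thm:union}
Let $r$ be the rank function of a matroid on $E$, and let $T_1,\dots,T_k\subseteq E$. Then $E$ has a partition into independent sets $S_1,\dots,S_k$ with $S_j\subseteq T_j$ if and only if
$$|X|\le\sum_{j=1}^kr(X\cap T_j)\qquad\text{for all }X\subseteq E .$$
\end{theorem}

\subsection{Hyperbolic Polynomials}
A homogeneous polynomial $h$ on a real vector space is \emph{hyperbolic} with respect to $\be$ if $h(\be)\ne0$ and $t\mapsto h(t\be-x)$ is real-rooted for every $x$. These roots are the \emph{eigenvalues} of $x$. We denote the largest by $\lmax(x)$ and their sum by $\tr(x)$. The function $\tr$ is linear. The \emph{hyperbolicity cone} $\Lambda_+$ consists of the vectors with no negative eigenvalue.

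G\aa rding \cite{Gar59} proved that $\Lambda_+$ is a convex cone and that $\lmax$ is sublinear. Consequently,
\begin{equation}\label{eq:monotone}
\lmax(x-y)\le\lmax(x)\qquad\text{for all }y\in\Lambda_+ .
\end{equation}

We use three examples.
\begin{enumerate}
\item The determinant on Hermitian matrices is hyperbolic with respect to $I$, with the usual eigenvalues.
\item Let $\nu$ be a homogeneous strongly Rayleigh distribution with bases of size $d$ and marginals $x_e$. Then $g_\nu$ is hyperbolic with respect to $\bone$. Since $g_\nu(t\bone-\bone_{\{e\}})=t^d-x_et^{d-1}$, the vector $\bone_{\{e\}}$ lies in $\Lambda_+$ and has trace $x_e$. In particular, $\Lambda_+$ contains every nonnegative vector. For $F\subseteq E$ we define
$$\lambda_\nu(F)=\text{the largest root of }t\mapsto g_\nu(t\bone-\bone_F).$$
\item A product of hyperbolic polynomials in disjoint sets of variables is hyperbolic. The eigenvalues of a vector are those of its components, taken together.
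\end{enumerate}

If $\nu$ comes from vectors with $\sum_eu_eu_e^*=I$, then $\lambda_\nu(F)=\lVert\sum_{e\in F}u_eu_e^*\rVert$.

Br\"and\'en extended the main theorem of \cite{MSS15} to hyperbolic polynomials and to vectors of arbitrary rank. For matrices, the extension to arbitrary rank was also found by Michael Cohen.

\begin{theorem}[\cite{Bra18}]\label{thm:branden}
Let $h$ be hyperbolic with respect to $\be$. Let $X_1,\dots,X_m$ be independent, finitely supported random vectors in $\Lambda_+$ such that $\sum_i\E X_i=\be$ and $\tr(\E X_i)\le\alpha$ for all $i$. Then, with positive probability,
$$\lmax\Big(\sum_iX_i\Big)\le(1+\sqrt\alpha)^2 .$$
\end{theorem}

\subsection{Balancing the Marginals}
The next lemma is the usual maximum entropy reweighting \cite{Bar98,AGMOS10,AO14}. The uniform vector may lie on the boundary of the base polytope, so we regularize as in \cite{OAI26} and then pass to a limit.

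\begin{lemma}\label{lem:balance}
Let $\mu$ be a homogeneous strongly Rayleigh distribution whose ground set $E$ is a union of $k$ disjoint bases. There is a homogeneous strongly Rayleigh distribution $\nu$ with all marginals equal to $1/k$ such that every basis of $\nu$ is a basis of $\mu$.
\end{lemma}
\begin{proof}
For $y\in\R^E$, let $\mu_y(B)$ be proportional to $\mu(B)e^{y(B)}$. This distribution is strongly Rayleigh. Define
$$f(y)=\log\Big(\sum_B\mu(B)e^{y(B)}\Big)-\frac{y(E)}k .$$
Then $\partial f/\partial y_e$ is the marginal of $e$ under $\mu_y$, minus $1/k$. One of the $k$ given bases has $y(B)\ge y(E)/k$, so $f$ is bounded below. Put $K=f(0)-\inf f$.

For $\gamma>0$, let $y_\gamma$ minimize $f(y)+\gamma\norm{y}^2$. Comparison with $y=0$ gives $\gamma\norm{y_\gamma}^2\le K$. Hence
$$\norm{\nabla f(y_\gamma)}=2\gamma\norm{y_\gamma}\le2\sqrt{\gamma K}.$$
Let $\nu$ be a limit point of $\mu_{y_\gamma}$ as $\gamma\to0$. Its marginals are $1/k$, and its support is contained in that of $\mu$. The polynomial $g_\nu$ is a nonzero limit of stable polynomials, so it is stable.
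\end{proof}

\section{Extending a Partial Partition}
The goal of this section is the following theorem.

\begin{theorem}\label{thm:extension}
Let $\nu$ be a homogeneous strongly Rayleigh distribution on $E$ with all marginals equal to $1/k$, and let $k=k_1+\dots+k_\ell$ with positive integers $k_i$. Suppose that $F_1,\dots,F_\ell\subseteq E$ are disjoint and
$$\lambda_\nu(F_i)\le k_i/k\qquad\text{for all }i .$$
Then $E$ has a partition $E_1,\dots,E_\ell$ such that $F_i\subseteq E_i$ and $E_i$ is a union of $k_i$ disjoint bases of $\nu$.
\end{theorem}

Let $r$ be the rank function of the matroid of $\nu$, and let $d=r(E)$. The marginals sum to $d$, so $|E|=kd$.

For $Z\subseteq E$, let $\nu_Z$ be $\nu$ conditioned on the event $|B\cap Z|=r(Z)$. This event has positive probability. Let $y^Z\in\R^E$ be the vector of marginals of $\nu_Z$. Then
\begin{equation}\label{eq:sums}
y^Z(Z)=r(Z),\qquad y^Z(E)=d .
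\end{equation}
We bound $y^Z$ outside $Z$ in two ways. The first is the familiar negative dependence of strongly Rayleigh measures.

\begin{lemma}\label{lem:decrease}
For every $e\notin Z$ we have $y^Z_e\le1/k$.
\end{lemma}
\begin{proof}
For $w\ge0$, let $\phi(w)$ be the value of $\partial_eg_\nu/g_\nu$ at the point $\bone+w\bone_Z$. This is the marginal of $e$ in the distribution proportional to $\nu(B)(1+w)^{|B\cap Z|}$. Thus $\phi(0)=1/k$, and $\phi(w)\to y^Z_e$ as $w\to\infty$. By Theorem~\ref{thm:rayleigh},
\[
\phi'(w)=\sum_{f\in Z}\frac{g_\nu\cdot\partial_e\partial_fg_\nu-\partial_eg_\nu\cdot\partial_fg_\nu}{g_\nu^2}\le0 .\qedhere
\]
\end{proof}

The second bound says that, after contracting $Z$, the trace of a set is at most its rank times its largest eigenvalue.

\begin{lemma}\label{lem:trace}
Let $F\subseteq E$ be disjoint from $Z$, and suppose that $\lambda_\nu(F)\le p$ with $p\ge0$. Then for every $Y\subseteq F$,
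$$y^Z(Y)\le p\,\big(r(Y\cup Z)-r(Z)\big).$$
\end{lemma}
\begin{proof}
For $w>0$, consider
$$P_w(t)=g_\nu(t\bone-\bone_Y+w\bone_Z)=\sum_B\nu(B)\,(t+w)^{|B\cap Z|}\,(t-1)^{|B\cap Y|}\,t^{\,d-|B\cap Z|-|B\cap Y|}.$$
Its roots are the eigenvalues of
$$\bone_Y-w\bone_Z=\bone_F-(\bone_{F\setminus Y}+w\bone_Z).$$
By \eqref{eq:monotone}, they all lie in $(-\infty,p]$.

Put $d'=d-r(Z)$. As $w\to\infty$, the polynomial $w^{-r(Z)}P_w$ converges coefficientwise to a positive multiple of
$$P(t)=\sum_B\nu_Z(B)\,(t-1)^{|B\cap Y|}\,t^{\,d'-|B\cap Y|}.$$
By Hurwitz's theorem, all roots of $P$ lie in $(-\infty,p]$. The polynomial $P$ is monic of degree $d'$. Its second coefficient shows that its roots sum to $\E_{B\sim\nu_Z}|B\cap Y|=y^Z(Y)$.

Let $\rho=r(Y\cup Z)-r(Z)$. Every $B$ in the support of $\nu_Z$ has $|B\cap Z|=r(Z)$, and therefore $|B\cap Y|\le\rho$. So $t^{d'-\rho}$ divides $P$, and $P$ has at most $\rho$ nonzero roots. Their sum is at most $p\rho$.
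\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $F_0=E\setminus(F_1\cup\dots\cup F_\ell)$. We apply Theorem~\ref{thm:union} to the list $T_1,\dots,T_k$ in which $F_0\cup F_i$ appears $k_i$ times. Fix $X\subseteq E$, and put $Z=X\cap F_0$ and $Y_i=X\cap F_i$. We have to show that
\begin{equation}\label{eq:hall}
|X|\le\sum_{i=1}^\ell k_i\,r(Y_i\cup Z).
\end{equation}

The set $E\setminus X$ is disjoint from $Z$. So Lemma~\ref{lem:decrease} and \eqref{eq:sums} give
$$\frac{|X|}k=d-\frac{|E\setminus X|}k\le d-y^Z(E\setminus X)=y^Z(X)=r(Z)+\sum_{i=1}^\ell y^Z(Y_i).$$
By Lemma~\ref{lem:trace}, the right-hand side is at most
$$r(Z)+\sum_{i=1}^\ell\frac{k_i}k\big(r(Y_i\cup Z)-r(Z)\big)=\sum_{i=1}^\ell\frac{k_i}k\,r(Y_i\cup Z).$$
This proves \eqref{eq:hall}.

We obtain a partition of $E$ into $k$ independent sets $S_j\subseteq T_j$. Since $|E|=kd$, all of them are bases. Let $E_i$ be the union of the $k_i$ bases assigned to $F_0\cup F_i$. An element of $F_i$ lies in no other set of the list, so $F_i\subseteq E_i$.
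\end{proof}

\section{Splitting without Loss}
We first prove the splitting theorem. We use the lifting to a direct sum from \cite{MSS15}, with unequal probabilities as in \cite{BCMS19}.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Put $\delta=\eps+1/k$ and $p_i=k_i/k$. Let $\nu$ be the distribution given by Lemma~\ref{lem:balance}. Define $\eta$ by
$$1+\eta=(1+\sqrt{3\delta})^2,$$
and set
$$q_0=\frac\eta{1+\eta},\qquad q_1=\frac{p_1}{1+\eta},\qquad q_2=\frac{p_2}{1+\eta}.$$
These three numbers are positive and sum to $1$.

\medskip\noindent\emph{A partition into three parts.}
Consider the real vector space with three blocks, indexed by $i=0,1,2$. Block $i$ consists of a vector $z^{(i)}\in\R^E$ and a Hermitian matrix $M^{(i)}$. The polynomial
$$h=\prod_{i=0}^2g_\nu(z^{(i)})\det M^{(i)}$$
is hyperbolic with respect to the vector $\be$ that equals $(\bone,I)$ in every block.

Independently for each $e\in E$, choose $i\in\{0,1,2\}$ with probability $q_i$ and put $e$ into $F_i$. Let $X_e$ equal $q_i^{-1}(\bone_{\{e\}},A_e)$ in block $i$ and zero in the other two blocks. Then $X_e\in\Lambda_+$, and $\E X_e$ equals $(\bone_{\{e\}},A_e)$ in every block. Therefore
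$$\tr(\E X_e)=3\Big(\frac1k+\Tr A_e\Big)\le3\delta .$$

Let $D=I-A(E)\succeq0$. Add $N$ deterministic vectors, each equal to $(0,D/N)$ in every block. Choose $N$ so large that each has trace at most $3\delta$. The expectations of all the vectors now sum to $\be$. The sum of the vectors themselves has $i$-th block
$$\big(q_i^{-1}\bone_{F_i},\ q_i^{-1}A(F_i)+D\big).$$
By Theorem~\ref{thm:branden}, there is an outcome in which all eigenvalues of this sum are at most $1+\eta$. For this outcome and $i=0,1,2$,
\begin{equation}\label{eq:three}
\lambda_\nu(F_i)\le q_i(1+\eta)\qquad\text{and}\qquad A(F_i)\preceq q_i\big(A(E)+\eta I\big).
\end{equation}

\medskip\noindent\emph{Distributing $F_0$.}
For $i=1,2$, the first inequality in \eqref{eq:three} says that $\lambda_\nu(F_i)\le k_i/k$. Theorem~\ref{thm:extension} gives a partition $E=E_1\cup E_2$ with $F_i\subseteq E_i$, in which $E_i$ is a union of $k_i$ disjoint bases of $\nu$. These are also bases of $\mu$.

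We have $E_i\subseteq F_i\cup F_0$. Moreover $q_i\le p_i$, $q_0\le\eta$, $q_i+q_0\le1$ and $A(E)\preceq I$. So the second inequality in \eqref{eq:three} gives
$$A(E_i)\preceq(q_i+q_0)\big(A(E)+\eta I\big)\preceq p_iA(E)+2\eta I .$$
The two matrices $A(E_i)-p_iA(E)$ sum to zero. Hence each has norm at most
$$2\eta=4\sqrt{3\delta}+6\delta .$$
If $\sqrt\delta\le1/8$, this is at most $(4\sqrt3+3/4)\sqrt\delta\le8\sqrt\delta$. If $\sqrt\delta>1/8$, the claimed bound holds because $A(E_i)$ and $p_iA(E)$ both lie between $0$ and $I$.
\end{proof}

Both parts are again exact unions of bases, so the theorem can be applied to each of them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=\eps+1/k$ and $W_e=A_e/\delta$. Then $\Tr W_e\le1$ and $\norm{W(E)}\le k$.

Form a binary tree of intervals with root $[k]$. An interval of length $s\ge2$ has two children, of lengths $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$. Both lengths lie between $s/3$ and $2s/3$. To each node $Q$ we will assign a set $E_Q$ that is a union of $|Q|$ disjoint bases, starting with $E_{[k]}=E$. Write
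$$M_Q=\frac{W(E_Q)}{|Q|},\qquad\beta_Q=\max\{1,\norm{M_Q}\}.$$
Note that $\beta_{[k]}=1$.

\medskip\noindent\emph{One step.}
Let $|Q|=s\ge2$. Conditioning $\mu$ on $B\subseteq E_Q$ sets the other variables to zero, so it gives a homogeneous strongly Rayleigh distribution on $E_Q$. The matrices $W_e/(\beta_Qs)$, for $e\in E_Q$, have trace at most $1/s$ and sum at most $I$. Use Theorem~\ref{thm:split} to split $E_Q$ between the two children. For each child $Q'$,
$$\Big\lVert W(E_{Q'})-\frac{|Q'|}sW(E_Q)\Big\rVert\le8\sqrt{2/s}\cdot\beta_Qs .$$
Divide by $|Q'|\ge s/3$ and use $24\sqrt2<34$. This gives
\begin{equation}\label{eq:step}
\norm{M_{Q'}-M_Q}\le\frac{34\beta_Q}{\sqrt{|Q|}},\qquad\text{and hence}\qquad\beta_{Q'}\le\beta_Q\Big(1+\frac{34}{\sqrt{|Q|}}\Big).
\end{equation}
At the leaves we obtain bases $B_j=E_{\{j\}}$. They partition $E$, and $E_Q=\bigcup_{j\in Q}B_j$ for every node $Q$.

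\medskip\noindent\emph{Nodes of the tree.}
The $t$-th ancestor of a node $Q$ has length at least $(3/2)^t|Q|$. Since $\sum_{t\ge1}(2/3)^{t/2}<4.5$, the sum of $34/\sqrt{|P|}$ over the proper ancestors $P$ of $Q$ is at most $153/\sqrt{|Q|}$. The second inequality in \eqref{eq:step} now gives $\beta_Q\le e^{153}$ for all $Q$. Summing the first along the path from the root to $Q$ gives
\begin{equation}\label{eq:node}
\Big\lVert W(E_Q)-\frac{|Q|}kW(E)\Big\rVert=|Q|\cdot\norm{M_Q-M_{[k]}}\le C_0\sqrt{|Q|},\qquad C_0=153e^{153}.
\end{equation}

\medskip\noindent\emph{General intervals.}
A nonempty interval $J$ is the disjoint union of the maximal nodes it contains, and at most two of these have the same depth. A node at depth $t$ has length $\lfloor k/2^t\rfloor$ or $\lceil k/2^t\rceil$. Its length is positive, and it can exist only if $k/2^t>1/2$. So its length is within a factor $2$ of $k/2^t$.

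Let $t_0$ be the least depth of a node in the decomposition of $J$. Then $k/2^{t_0}\le2|J|$, so a node at depth $t_0+i$ has length at most $4|J|2^{-i}$. By \eqref{eq:node},
$$\Big\lVert\sum_{j\in J}W(B_j)-\frac{|J|}kW(E)\Big\rVert\le2C_0\sum_{i\ge0}\sqrt{4|J|2^{-i}}\le14C_0\sqrt{|J|}.$$
Multiplying by $\delta$ proves \eqref{eq:main} with $C=14C_0$. The last assertion follows by taking $J=\{j\}$, since $\norm{A(E)}/k\le\delta$.
\end{proof}

\section{Discussion}
We have not tried to optimize the constant in Theorem~\ref{thm:main}, and our proof gives no efficient algorithm. Three further questions are not settled here.

First, Corollary~\ref{cor:trees} needs small effective resistances, as any statement about spectral thinness must. For cuts, a single $O(1/k)$-thin tree exists without this hypothesis \cite{OAI26}. We do not know whether every union of $k$ spanning trees has a partition into $k$ spanning trees that each contain an $O(1/k)$ fraction of every cut.

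Second, the error in Theorem~\ref{thm:split} does not tend to zero with $\eps$ when $k$ is fixed. It would be interesting to know whether the term $1/k$ can be removed there, even for $k=2$.

Third, our results cover every matroid that supports a strongly Rayleigh distribution, and in particular every matroid representable over $\C$. Not all matroids are of this kind \cite{Bra07}. Stability is used in both Lemma~\ref{lem:decrease} and Lemma~\ref{lem:trace}, so general matroids would need a different extension theorem.

\end{document}
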